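# Critical Exponent of the Second Scenario of Breaking Chaotic Phase Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract**—The breakdown of chaotic phase synchronization through the loss of phase coherence is analyzed rigorously for a self-sustained oscillator driven by a hyperbolic chaotic system, in the range where the coupling suppresses self-oscillations. For almost every driving signal, the rate of phase slips is shown to lie between two powers of the distance $\delta$ to the synchronization boundary. If the drive expands at a uniform rate and the response stays in its linear range, the slip rate is $\delta^{\gamma+o(1)}$ with $\gamma=u/2+h/|\lambda_c|$. Here $u$ is the number of positive Lyapunov exponents of the drive, $h$ is their sum, and $\lambda_c$ is the conditional exponent of the response. Explicit bounds on the exponent are obtained for nonuniform drives and nonlinear responses. Every value $\gamma>1/2$ occurs, so the linear law accepted for this transition is not universal.

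## INTRODUCTION

Phase synchronization is a regime in which chaotic oscillators adjust their rhythms while their amplitudes remain irregular [1]. A chaotic signal can be given a phase in several ways, so we fix the terminology first. By the phase we mean the polar angle of the trajectory on a plane. An attractor is phase-coherent if its projection onto this plane avoids the origin. A drive and a response are synchronized if

$$|\Delta\varphi(t)|=|\varphi_r(t)-\varphi_d(t)|<\text{const}.\tag{1}$$

Koronovskii, Kurovskaya, Moskalenko, and Hramov [2] (see also [3]) found numerically that condition (1) fails in two ways. In the first scenario, seen at a small frequency mismatch, the attractors stay coherent. In the second, seen at a large mismatch, one of them reaches the origin. These authors also found that the sign changes of the Lyapunov exponents, used in [4] to classify the transitions, do not mark the boundary. They concluded that the exponents are unsuitable for describing phase synchronization.

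Just beyond the boundary, locking is interrupted by rare slips of $\Delta\varphi$ through $2\pi$. The transition is characterized by the dependence of the slip rate $\Gamma$ (the inverse mean length of the laminar phases) on the distance $\delta$ to the boundary. In the first scenario, $\ln\Gamma\sim-\delta^{-1/2}$ [5, 6]; a rigorous counterpart for random circle maps is given in [7]. The behavior in the second scenario was named ring intermittency in [8], where the law

$$\Gamma\propto\delta\tag{2}$$

was inferred from simulations. We know of no derivation of (2).

In this work, we derive the law of the second scenario for a class of coupled oscillators. Under the conditions given in the abstract, it reads

$$\Gamma=\delta^{\gamma+o(1)},\qquad \gamma=\frac u2+\frac{h}{|\lambda_c|}.\tag{3}$$

Thus the Lyapunov exponents, although they do not locate the boundary, determine the critical exponent at it.

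Formula (3) resembles the crisis exponent of planar maps [9], and our lower bound on $\Gamma$ uses the same geometric idea. The upper bound is harder, because the layers of the attractor overlap and many histories of the drive might lead to a slip. Related questions have been studied for extremes of observables [10, 11], for boundaries of skew-product attractors [12], and for optimizing measures [13]. To count the histories, we adapt ideas on singular points of convex functions [14] and on generic minimizers [15].

## 1. UNIDIRECTIONALLY COUPLED OSCILLATORS AND THE BOUNDARY OF PHASE SYNCHRONIZATION

As in [6], the drive is described by a special flow. Its motion consists of cycles. The $n$th cycle carries a label $x_n$ on the $u$-dimensional torus, and $x_{n+1}=T(x_n)$. The map $T$ is smooth and expanding, $\|(DT)^{-1}\|<1$, and each point has $d$ preimages. This is the dynamics of the unstable coordinates on an attractor of the Smale–Williams type. The internal time $\sigma$ and the signal $s$ are given by

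$$\frac{dt}{d\sigma}=c(x_n,\sigma-n),\qquad s=a(x_n,\sigma-n)\,e^{i\Omega\sigma},\qquad n\le\sigma\le n+1.$$

The smooth functions $c>0$ and $a$ equal 1 outside a fixed window $0<\sigma_1<\sigma<\sigma_2<1$. We assume $\operatorname{Re}a>0$, so that the drive is phase-coherent. The duration of a cycle may depend on its label, which allows for phase diffusion.

The response is the oscillator

$$\dot z=(\alpha+i\omega)z-P(|z|^2)z+\varepsilon(s-z),\qquad\alpha>0,$$

where $P$ is smooth and nondecreasing, $P(0)=0$, and $P$ exceeds $\alpha$ at large amplitudes. The choice $P(y)=\nu y$ gives the averaged van der Pol oscillator. A function $P$ that vanishes on an initial interval describes an amplifier with a linear range. For $Z=ze^{-i\Omega\sigma}$ we have

$$\frac{dZ}{d\sigma}=-i\Omega Z+c\big[(i\omega-\kappa-P(|Z|^2))Z+\varepsilon a\big],\qquad\kappa=\varepsilon-\alpha.\tag{4}$$

Since $\Delta\varphi=\arg Z-\arg a$, condition (1) means that $\arg Z$ is bounded. We consider $\kappa>0$ throughout.

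To define a typical signal, take any waveform $a_0$ as above and put

$$a=a_0+\sum_l p_le_l(x,\sigma).\tag{5}$$

The $e_l$ are smooth complex functions supported in the window. Their real linear combinations must approximate, in the $C^1$ norm, every smooth function compactly supported there. The $p_l$ are independent and uniform on $[-r_l,r_l]$. The numbers $r_l>0$ are so small that (5) converges with all derivatives, $\operatorname{Re}a\ge\text{const}>0$, and $|a|\le A$. "Almost every signal" refers to this distribution. The $r_l$ can be taken arbitrarily small.

The disk $B=\{|Z|\le R\}$, $R=\varepsilon A/\kappa$, is forward invariant. Put

$$\beta=\max_{0\le y\le R^2}\,[P(y)+2yP'(y)].$$

Per unit of time $t$, the symmetric part of the linearization of (4) has the eigenvalues $-\kappa-P$ and $-\kappa-P-2|Z|^2P'$. Hence a tangent vector $v$ along a trajectory in $B$ obeys

$$e^{-(\kappa+\beta)t}|v(0)|\le|v(t)|\le e^{-\kappa t}|v(0)|.\tag{6}$$

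When $\varepsilon$ varies over a short interval, we enlarge $B$ slightly and use one disk. Below, $C$ denotes various positive constants, and $t_k$ is the total duration of the $k$ cycles under consideration.

By (6), the response is determined by the history $x=x_0,x_{-1},x_{-2},\dots$ of the drive. For $x$ in a small ball, a history is specified by $x$ and a *past* $j=(j_1,j_2,\dots)$, where $j_k\in\{1,\dots,d\}$ selects the $k$th preimage. A finite initial segment of a past is called a *word*. Let $f_x$ be the map of $B$ over one cycle with label $x$. On the attractor, the current cycle starts from

$$W(j,x)=\lim_{k\to\infty}f_{x_{-1}}\circ\dots\circ f_{x_{-k}}(0).$$

The difference of two solutions after $k$ cycles equals their initial difference multiplied by $k$ averaged Jacobian matrices. The product of the norms of these matrices is at most $e^{-\kappa t_k}$. Since the inverse branches of $T$ contract, each differentiation of such a product costs at most a factor $Ck$. Hence $W$ is smooth in $x$, $\varepsilon$, and the $p_l$, with derivatives continuous in $j$. If $j$ and $j'$ begin with the same word of length $k$, then

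$$|W(j,x)-W(j',x)|\le Ce^{-\kappa t_k},\qquad|\partial_xW(j,x)-\partial_xW(j',x)|\le Cke^{-\kappa t_k}.\tag{7}$$

Time averages are taken with respect to the natural ergodic measure $\mu$ on histories, generated by the positive smooth invariant density of $T$ [16]. We use the standard consequences of bounded distortion. Locally, $\mu$ has a density bounded above and below with respect to a product $dx\,d\mu_0(j)$. The $\mu_0$-measure of a word of length $k$ is comparable to $1/J_k$, where $J_k=|\det DT^k(x_{-k})|$. For a given word, $t_k$ and $\ln J_k$ vary with $x$ by a bounded amount. Let $h_\pm>0$ be constants such that, for all words,

$$C^{-1}e^{h_-t_k}\le J_k\le Ce^{h_+t_k}.\tag{8}$$

The sum $h$ of the positive Lyapunov exponents of the drive lies in $[h_-,h_+]$. We say that the drive *expands uniformly* if (8) holds with $h_-=h_+=h$.

We can now locate the boundary. For large $\varepsilon$, Eq. (4) gives $(Z-a)'=-\varepsilon c(Z-a)+O(1)$. Therefore $\operatorname{Re}Z>0$ on the attractor, and (1) holds. Let $\varepsilon_c\ge\alpha$ be the least number such that $Z$ has no zeros on the attractor for any $\varepsilon>\varepsilon_c$. On a compact interval of such couplings, $\partial_\varepsilon Z/Z$ is bounded. Changing the coupling within this interval therefore changes $\arg Z$ by an amount bounded uniformly in time, and (1) holds for all $\varepsilon>\varepsilon_c$. If $\varepsilon_c>\alpha$, compactness shows that $Z$ has a zero at $\varepsilon=\varepsilon_c$.

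Thus, as the coupling decreases within the range $\varepsilon>\alpha$, synchronization can break only through the second scenario.

## 2. LOSS OF PHASE COHERENCE IN AN EXACTLY SOLVABLE CASE

Consider first a reference example. Let $u=1$, $T(0)=0$, $T'>1$, $c=1$, and $\Omega-\omega=2\pi$. Let $P$ vanish on $B$ for the couplings considered, and take

$$a=1+b(\sigma)e^{-2\pi i\sigma}(2+\cos2\pi x),$$

where $b\ge0$ is a nonzero smooth pulse supported in $(0,1/4)$. Then

$$Z=\varepsilon\Big[\frac1{\kappa+2\pi i}+Ye^{-2\pi i\sigma}\Big],\qquad Y'=-\kappa Y+b\,(2+\cos2\pi x),\qquad Y>0.$$

The second term makes one turn per cycle. It points opposite to the first term at $\sigma_0=\frac12+\frac1{2\pi}\arg(\kappa+2\pi i)\in(\frac12,\frac34)$. A slip occurs exactly when $D\,Y(\sigma_0)>1$, where $D=|\kappa+2\pi i|$. With $I(\kappa)=\int e^{\kappa\sigma}b\,d\sigma$, integration gives

$$D\,Y(\sigma_0)=Q(\kappa)\Big[1-\frac{1-e^{-\kappa}}3\sum_{k\ge0}e^{-\kappa k}(1-\cos2\pi x_{-k})\Big],\qquad Q=\frac{3DIe^{-\kappa\sigma_0}}{1-e^{-\kappa}}.$$

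Since $d\sigma_0/d\kappa=-1/D^2$,

$$(\ln Q)'=\frac{2\kappa}{D^2}-\sigma_0+\frac{I'}{I}-\frac1{e^\kappa-1}<\frac1{2\pi}-\frac12+\frac14<0.$$

Hence $Q$ decreases from infinity to zero, and $\varepsilon_c=\alpha+\kappa_c$, where $Q(\kappa_c)=1$. Scaling $b$ gives any desired $\kappa_c>0$.

At $\varepsilon=\varepsilon_c-\delta$, a slip occurs when the sum over $k$ is below a quantity of order $\delta$. Let $n=\kappa_c^{-1}\ln(1/\delta)$. It is necessary for a slip that $|x|\le C\sqrt\delta$ and that the first $n-C$ preimages be taken on the branch through the fixed point $0$. The same conditions with $\sqrt\delta/C$ and $n+C$ are sufficient. Therefore, up to bounded factors,

$$\Gamma\asymp\sqrt\delta\;T'(0)^{-n}=\delta^{\frac12+\frac{\ln T'(0)}{\kappa_c}}.\tag{9}$$

For $T(x)=2x$, this exponent takes every value greater than $1/2$.

## 3. BREAK OF PHASE SYNCHRONIZATION FOR A TYPICAL DRIVING SIGNAL

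The example is solvable because one known history is extremal. For a general waveform and mismatch, the extremal history is unknown and need not be periodic. The law nevertheless persists.

**Theorem.** *Fix the drive dynamics and the response. For almost every signal (5), the following holds. Suppose that $\varepsilon_c>\alpha$, evaluate $\kappa$ and $\beta$ at $\varepsilon_c$, and let $\Gamma$ be the slip rate at $\varepsilon=\varepsilon_c-\delta$.*

*(i) For all small $\delta>0$,*

$$C^{-1}\delta^{u/2+h_+/\kappa}\le\Gamma\le C\delta^{u/2}.$$

*(ii) If $\beta<\kappa$, then, as $\delta\to0$,*

$$\frac u2+\frac{h_-}{\kappa+\beta}\le\liminf\frac{\ln\Gamma}{\ln\delta}\le\limsup\frac{\ln\Gamma}{\ln\delta}\le\frac u2+\frac{h_+}{\kappa}.\tag{10}$$

*In particular, if the drive expands uniformly and $\beta=0$, then (3) holds with $\lambda_c=-\kappa$.*

For the van der Pol response, $\beta=3\nu R^2$. The hypotheses $\varepsilon_c>\alpha$ and $\beta<\kappa$ hold on an open set of systems. Indeed, in Section 2, slightly below threshold, the periodic trajectory with $x=0$ winds around the origin. It continues to do so after a small change of the signal and the introduction of a small $\nu>0$, which keeps $\varepsilon_c$ away from $\alpha$.

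The proof occupies Sections 4–6.

## 4. TRAJECTORIES TOUCHING THE ORIGIN

At $Z=0$, Eq. (4) gives $\operatorname{Re}Z'=\varepsilon c\operatorname{Re}a>0$. A trajectory passing near the origin thus crosses the imaginary axis transversally. For the solution with label $x$ that starts the cycle from $w$, let $G(x,w)$ be $\pm\operatorname{Im}Z$ at this crossing. The function $G$ is smooth, and $\partial_wG\ne0$ because the linearized flow is invertible. Put

$$H(j,x)=G(x,W(j,x)).$$

Both functions also depend on $\varepsilon$ and $p=(p_l)$.

A *touching point* is a point $(j,x)$ with $H=0$ at $\varepsilon=\varepsilon_c$. A *box* is the product of a closed ball of labels and the set of pasts beginning with a given word. For $\varepsilon>\varepsilon_c$, $H$ does not vanish, so for each $j$ its sign is constant in $x$ and $\varepsilon$. By continuity in $j$, the sign is the same throughout a small box around a touching point. We choose it to be negative. At $\varepsilon_c$, the touching point is then a maximum of $H$ over the box.

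**Lemma 1.** *For almost every signal with $\varepsilon_c>\alpha$, at every touching point $\partial_\varepsilon H<0$ and $\partial_x^2H$ is negative definite.*

*Proof.* A variation $\tilde a$ of the signal changes $H$ by

$$\tilde H=\sum_{k\ge0}\int\zeta_k(\sigma)\cdot\tilde a(x_{-k},\sigma)\,d\sigma.$$

Here $\mathbb C$ is identified with $\mathbb R^2$, and the covector $\zeta_k$ is $\varepsilon c$ times the differential of $H$ carried back by the linearized flow. It is nonzero at all moments before the crossing and zero afterwards. Both $\zeta_k$ and $\partial_x\zeta_k$ decay exponentially in $k$.

Fix a vector $y\ne0$ and put $v_k=(\partial x_{-k}/\partial x)y\neq0$. We claim that, for some label $x^*$ of the history and almost all $\sigma$ in the window,

$$\sum_{k:\,x_{-k}=x^*}\zeta_k\ne0,\qquad\sum_{k:\,x_{-k}=x^*}\zeta_k\otimes v_k\ne0.\tag{11}$$

If the history is not periodic, some label $x_{-k}$ with $k\ge1$ occurs only once, and we take it as $x^*$. If the history is periodic, take $x^*=x_{-1}$. The sums are then geometric series whose ratios are matrices of norm less than 1. Each sum is an invertible matrix applied to its nonzero first term. This proves (11).

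The first relation shows that $\partial H/\partial p_l\ne0$ for some $l$. To use the second, take

$$\tilde a(x',\sigma)=\psi\big((x'-x^*)/\rho\big)\,\mathcal L(x'-x^*)\,b(\sigma),$$

where $\psi$ is a cutoff equal to 1 near zero, $\mathcal L$ is linear, and $b$ is a pulse in the window. As $\rho\to0$, we have $\sup|\tilde a|\to0$. By dominated convergence, $y\cdot\partial_x\tilde H$ tends to

$$\sum_{k:\,x_{-k}=x^*}\int\zeta_k\cdot\mathcal Lv_k\;b\,d\sigma,$$

which is nonzero for suitable $\mathcal L$ and $b$. Thus $y\cdot\partial_x\tilde H$ cannot be bounded by $C\sup|\tilde a|$.

It now suffices to work with a countable family of boxes, parameter neighborhoods, and indices $l$. For each of them, the exceptional sets below are countable unions of closed sets. By Fubini's theorem, we need only show that they are null on every line along which $p_l$ alone varies.

Suppose that $\partial_\varepsilon H=0$ at a touching point. Choose $l$ with $\partial H/\partial p_l\neq0$, say positive, and solve $H=0$ in the form $p_l=K(j,x,\varepsilon)$. Let $m(\varepsilon)$ be the minimum of $K$ over the box. Then $p_l=m(\varepsilon_c)$, and $\partial_\varepsilon K=0$ at a minimizer. The second derivatives of $K$ are uniformly bounded, so $m$ is a concave function plus a quadratic one. It is therefore Lipschitz and differentiable outside a countable set. Either $\varepsilon_c$ belongs to that set or $m'(\varepsilon_c)=0$. The values of $m$ at such points form a null set. Hence $\partial_\varepsilon H\ne0$ for almost every signal, and our choice of sign makes it negative.

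Now solve $H=0$ in the form $\varepsilon=E(j,x,p)$. The touching point maximizes $E$ over the box, and there $\partial_x^2E=-\partial_x^2H/\partial_\varepsilon H$. Suppose that $\partial_x^2E\,y=0$ for some $y\ne0$. The variation $\tilde E=-\tilde H/\partial_\varepsilon H$ is bounded by $C\sup|\tilde a|$, and

$$y\cdot\partial_x\tilde E=-\frac{y\cdot\partial_x\tilde H+(y\cdot\partial_x\partial_\varepsilon H)\,\tilde E}{\partial_\varepsilon H}.$$

By what was shown above, this functional of $\tilde a$ is nonzero. Hence $g=y\cdot\partial_x\partial_{p_l}E\ne0$ for some $l$.

The maximum $M(p_l)$ of $E$ over the box is a convex function plus a quadratic one, so it is twice differentiable almost everywhere. At such a point, for any fixed $\lambda$ and $s\to0$,

$$M(p_l+s)\ge E(j,x+\lambda sy,p_l+s)=M+M's+\big(\lambda g+\tfrac12\partial_{p_l}^2E\big)s^2+o(s^2).$$

This is impossible when $\lambda g$ is large. A degenerate Hessian therefore occurs only on a null set. ∎

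## 5. NUMBER OF EXTREMAL HISTORIES

In this section, $\varepsilon$ ranges over a short closed interval on which $\beta<\kappa$. Countably many such intervals suffice.

We first straighten the response dynamics by nonstationary linearization (cf. [17]). Put $F_{x,k}=f_{T^{k-1}x}\circ\dots\circ f_x$ and

$$L_{x,k}(w)=DF_{x,k}(0)^{-1}\,[F_{x,k}(w)-F_{x,k}(0)].$$

**Lemma 2.** *The maps $L_{x,k}$ converge on $B$ to a map $L_x$, with error at most $C\theta^k$ for some $\theta<1$. The limit is Hölder continuous in $x$. Its first derivatives in $w$, $\varepsilon$, and the $p_l$ are jointly continuous, and $DL_x(w)$ is invertible. Its variation with the signal is given by a finite measure concentrated on the cycles with labels $x,Tx,T^2x,\dots$*

*Proof.* Let $d_k=F_{x,k}(w)-F_{x,k}(0)$, so that $|d_k|\le Ce^{-\kappa t_k}$. By Taylor's formula,

$$L_{x,k+1}-L_{x,k}=DF_{x,k+1}(0)^{-1}\,\mathcal Q_k[d_k,d_k],$$

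where $\mathcal Q_k$ is an average of second derivatives of $f_{T^kx}$. By (6), this increment is at most $Ce^{-(\kappa-\beta)t_k}\le C\theta^k$.

Both $d_k$ and the inverse matrix are products of at most $k+1$ factors with bounded derivatives in $w$, $\varepsilon$, and the signal (in the supremum norm). Differentiation therefore costs a factor $C(k+1)$, and the differentiated series converges uniformly. Its $k$th term involves only the labels $x,\dots,T^kx$.

The $x$-derivative of the increment is at most $C^{k+1}$. Together with the bound $C\theta^k$, this gives Hölder continuity. Finally, $\det DL_{x,k}(w)$ is a product of ratios of Jacobians along two trajectories that approach each other exponentially. It is thus bounded away from zero. ∎

For a label $x$ and a unit covector $\xi$, define the score of a past by

$$S(j)=\xi\cdot L_x(W(j,x)).$$

**Lemma 3.** *For almost every signal and every $\varepsilon$ in the interval, there are $N$ and numbers $\eta_m>0$ with the following property. For all $x$, $\xi$, and $m$, at most $1+Nm$ words of length $m$ begin a past with $S\ge\max S-\eta_m$.*

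*Proof.* It suffices to count the words that begin an exactly maximizing past. Indeed, if no $\eta_m$ worked, we could let $\eta\to0$ along a sequence with a fixed set of $2+Nm$ words and pass to a limit in $x$, $\xi$, and the pasts.

The parameter $q=(x,\xi,\varepsilon)$ ranges over a compact set of dimension $u+2$. The score is uniformly Hölder in $q$ with some exponent $\chi$. Choose $N$ with $N\chi>u+2$. Suppose that, for some $q$ and $m$, more than $1+Nm$ words begin maximizing pasts. Their end points $x_{-m}$ are distinct.

*Step 1: independent pasts.* We select $N+1$ of these pasts so that the end point of each occurs once in that past, in none of the others, and not in the forward orbit of $x$.

If $x$ is not periodic, any selection works, because the same label cannot reach $x$ after two different numbers of steps. If $x$ is periodic, classify the end points by the number of steps they need to reach the periodic orbit. Only one end point lies on that orbit, and the others fall into $m$ classes. Some class therefore contains $N+1$ points. Along any past, each positive number of steps occurs at most once, so this class is the required selection.

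The variation of each selected score with the signal is a measure concentrated on its past and on the forward orbit of $x$. Its part at its own end point is nonzero, since $DL_x$ and the linearized flow are invertible. The other selected scores have no part there. Hence these $N+1$ functionals are linearly independent.

Consequently, for some set of $N$ coordinates $p_l$, the gradients $\nabla S$ of the selected scores in those coordinates are the vertices of a nondegenerate simplex. So, for some rational $r>0$, the signal has the following property:

(∗) There are $q$ and $v\in\mathbb R^N$ such that, for every unit vector $e$, some maximizing past satisfies $(\nabla S-v)\cdot e\ge r$.

There are countably many choices of $r$ and of the coordinates, and each defines a closed set of signals. We fix all other coordinates and show that (∗) defines a null set in $\mathbb R^N$.

*Step 2: fixed $q$.* Call $p$ *$\eta$-singular* if (∗) holds at this $q$ with $r/2$ in place of $r$, using pasts whose scores are within $\eta$ of the maximum $V(p)$. Divide the range of $p$ into finitely many cubes on which every $\nabla S$ varies by less than $r/8$. Divide the bounded range of $v$ into finitely many cells of diameter $r/8$. Both partitions can be chosen independently of $q$ and $\eta$.

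Let $p$ and $p'$ be $\eta$-singular points in one cube, with vectors $v$ and $v'$ in one cell. Put $e=(p'-p)/|p'-p|$. Using the past associated with $e$ at $p$, and the one associated with $-e$ at $p'$, we obtain

$$V(p')\ge V(p)-\eta+(v\cdot e+3r/8)\,|p'-p|,$$

$$V(p)\ge V(p')-\eta+(-v'\cdot e+3r/8)\,|p'-p|.$$

Adding these inequalities gives $|p'-p|\le4\eta/r$. Thus the $\eta$-singular points have measure at most $C\eta^N$.

*Step 3: all $q$.* Take a $\rho$-net of $C\rho^{-(u+2)}$ values of $q$. For small $\rho$, a point satisfying (∗) is $C\rho^\chi$-singular for the nearest element of the net, because the gradients are uniformly continuous in $q$. The measure of the set (∗) is therefore at most $C\rho^{N\chi-u-2}$, which tends to zero with $\rho$. ∎

## 6. RATE OF PHASE SLIPS

Fix a signal for which Lemmas 1 and 3 hold. The set of touching points is compact. We cover it by finitely many boxes, each centered at a touching point, on which

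$$-C\le\partial_\varepsilon H\le-C^{-1},\qquad\partial_x^2H\le-C^{-1},\qquad|\partial_wG|\ge C^{-1}\tag{12}$$

for $\varepsilon$ near $\varepsilon_c$, and on which $H\le0$ at $\varepsilon_c$.

Compare the responses to the same history at $\varepsilon_c-\delta$ and at $\varepsilon_c+\delta$. The second one is synchronized. Outside the short passes associated with the boxes, the two trajectories are close to each other and bounded away from the origin. During a pass, each crosses the imaginary axis once, in the same direction. Their phase increments differ by $\pm2\pi$, up to a small error, exactly when they pass on opposite sides of the origin. A slip is therefore a pass with $H>0$ at $\varepsilon_c-\delta$. The case $H=0$ has measure zero by strict concavity in $x$.

From now on, $H$ is evaluated at $\varepsilon_c$. For each box put

$$\Phi(\delta)=\mu\{H>-\delta\}.$$

By (12) and the ergodic theorem, $\Gamma$ lies between $C^{-1}\max\Phi(\delta/C)$ and $C\sum\Phi(C\delta)$, where the maximum and the sum run over the boxes. It remains to estimate $\Phi$.

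**Lower bound.** Let $(j^*,x^*)$ be the touching point, and let $k$ be the first length along $j^*$ with $e^{-\kappa t_k}\le\delta/C$. By (7), $H>-\delta$ whenever $j$ shares this word and $|x-x^*|\le\sqrt\delta/C$. By (8),

$$\Phi(\delta)\ge C^{-1}\delta^{u/2}e^{-h_+t_k}\ge C^{-1}\delta^{u/2+h_+/\kappa}.$$

**Upper bound.** Put $\hat H(j)=\max_xH(j,x)\le0$. By concavity, the set of $x$ with $H(j,x)>-\delta$ has volume at most $C\delta^{u/2}$. Hence

$$\Phi(\delta)\le C\delta^{u/2}\,\mu_0\{\hat H>-\delta\}.\tag{13}$$

This proves part (i) of the theorem.

Now let $\beta<\kappa$. Fix a long word of length $k$ in the box. Choose a past $j^0$ beginning with it, and let $\hat x$ maximize $H(j^0,\cdot)$. For any other past $j$ beginning with this word, (7) and (12) give

$$H(j,x)-H(j,\hat x)\le-C^{-1}|x-\hat x|^2+Cke^{-\kappa t_k}|x-\hat x|.$$

Therefore $\hat H(j)=H(j,\hat x)+O(k^2e^{-2\kappa t_k})$.

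Let $x'$ be the preimage of $\hat x$ selected by the word, and let $j'$ be the remainder of $j$. Then $W(j,\hat x)=F_{x',k}(W(j',x'))$. We expand $G$ about $F_{x',k}(0)$ and put

$$\zeta=\partial_wG\cdot DF_{x',k}(0),\qquad|\zeta|\ge C^{-1}e^{-(\kappa+\beta)t_k}.$$

The Taylor remainder is $O(e^{-2\kappa t_k})$, and $e^{-2\kappa t_k}/|\zeta|\le C\theta^k$. Lemma 2 thus yields

$$\hat H(j)=\text{const}+|\zeta|\,\big[S(j')+O(k^2\theta^k)\big],$$

where the score is taken at $x'$ with $\xi=\zeta/|\zeta|$. Since $\hat H\le0$ for every $j'$, the inequality $\hat H(j)>-\delta$ implies

$$S(j')\ge\max S-C\delta e^{(\kappa+\beta)t_k}-Ck^2\theta^k.\tag{14}$$

Call a word *admissible* if it begins a past with $\hat H>-\delta$. Fix $m$. Choose a length $k_m$ beyond which the last term of (14) is less than $\eta_m/2$, and put

$$t_*=\frac1{\kappa+\beta}\ln\frac{\eta_m}{2C\delta}.$$

By (14) and Lemma 3, an admissible word with $k\ge k_m$ and $t_k\le t_*$ has at most $1+Nm$ admissible extensions by $m$ symbols.

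Starting from length $k_m$, we extend admissible words in blocks of $m$ symbols until $t_k$ exceeds $t_*$. This takes at most $1+t_*/(m\tau_0)$ blocks, where $\tau_0$ is the least duration of a cycle. By (8), each final word has measure at most $Ce^{-h_-t_*}$. Hence

$$\mu_0\{\hat H>-\delta\}\le Cd^{k_m}(1+Nm)^{1+t_*/(m\tau_0)}e^{-h_-t_*}.$$

Together with (13), this gives

$$\liminf_{\delta\to0}\frac{\ln\Phi}{\ln\delta}\ge\frac u2+\frac1{\kappa+\beta}\Big[h_--\frac{\ln(1+Nm)}{m\tau_0}\Big].$$

Letting $m\to\infty$ proves (10) and completes the proof of the theorem. ∎

## 7. LYAPUNOV EXPONENTS AND THE BOUNDARY OF PHASE SYNCHRONIZATION

For $\beta=0$, both conditional Lyapunov exponents equal $\alpha-\varepsilon$, whatever the waveform. They vary linearly through $\varepsilon_c$, while Section 2 shows that the waveform can place $\varepsilon_c$ anywhere above $\alpha$. For this class of systems, this proves the observation of [2] that the exponents do not locate the boundary.

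The exponents do, however, govern the transition. Before a slip, the drive must follow one of very few histories for as long as the response remembers it to accuracy $\delta$. That time is $|\lambda_c|^{-1}\ln(1/\delta)$, and the probability of following a given history decays at the rate $h$. This accounts for the second term in (3). The first term comes from the quadratic tangency in the $u$ unstable directions.

For a nonuniform drive, the typical rate $h$ cannot simply be substituted into (3). In (9), the exponent is set by the multiplier of the fixed point. If $T'$ is largest or smallest there, the corresponding end of (10) is attained.

The dimension argument used for extremes of observables [10, 11] would give $\gamma=u/2+d_s$, where $d_s$ is the partial dimension along the stable directions. That quantity is bounded by the dimension of the phase space. In contrast, (3) grows without limit as the conditional exponent at the boundary approaches zero.

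## CONCLUSIONS

For an oscillator whose self-oscillations are suppressed by coupling to a hyperbolic chaotic drive, phase synchronization can break only through the loss of phase coherence. For almost every signal, the slip rate then lies between two powers of the distance to the boundary. This separates the second scenario quantitatively from the first, in which the rate vanishes faster than any power.

Under the condition $\beta<\kappa$, the critical exponent obeys (10). For a uniformly expanding drive and a response in its linear range, it equals $u/2+h/|\lambda_c|$. The linear law (2) then holds only for $u=1$ and $|\lambda_c|=2h$.

The results are asymptotic, so they do not dispute the quality of the fit in [8] over a finite range of couplings. They do not cover mutual coupling, the Rössler equations themselves, or boundaries at which the self-oscillations of the response survive.
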